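\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\cs}{c_{\rm site}}
\newcommand{\cl}{c_{\rm link}}

\title{\bf Homomesy in de Bruijn graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Color the words of length $k$ with two colors, and slide a window of length
$k$ around a cyclic word of odd period. At some point two consecutive windows
must receive the same color. We construct colorings for which this happens
exactly once per period, which is an instance of the homomesy phenomenon of
Propp and Roby. The construction handles all odd periods up to $k+1$ over any
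alphabet, and up to $k+2$ over two letters. It determines the independence
number and the maximum cut of every binary de Bruijn graph, and the
independence number of every de Bruijn graph of odd word length. This proves
conjectures of Lichiardopol and of von Br\"omssen. We also obtain optimal
sampling schemes of window size two, and determine the Trotter--Winkler
constants up to an exponentially small error.
\end{abstract}

\section{Introduction}

The following notion, due to Propp and Roby~\cite{PR}, organizes the paper.

\begin{definition}
Let $\tau$ be a permutation of a finite set $\mathcal S$. A function
$f:\mathcal S\to\mathbf C$ is \textbf{homomesic} if it has the same average
on every $\tau$-orbit. It is \textbf{$\gamma$-mesic} if that average is
$\gamma$.
\end{definition}

Our action is rotation of words. Let $\Sigma=\{0,\dots,q-1\}$ with $q\ge2$,
and let $\tau$ send $x=x_0x_1\cdots x_{N-1}\in\Sigma^N$ to
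$x_1\cdots x_{N-1}x_0$. The size of the orbit of $x$ is the least period of
$x$, and the number of orbits is
\[
Z_q(N)=\frac1N\sum_{d\mid N}\varphi(d)\,q^{N/d}.
\]

\begin{definition}\label{def:tight}
A \textbf{coloring} is a map $c:\Sigma^k\to\{0,1\}$, where $k\geq 1$. Its
\textbf{defect statistic} on $\Sigma^N$ is
\[
D_c(x)=\begin{cases}
1&\text{if }c(x_0\cdots x_{k-1})=c(x_1\cdots x_k),\\
0&\text{otherwise,}
\end{cases}
\]
with subscripts read modulo $N$. For odd $N$, we call $c$
\textbf{$N$-tight} if $D_c$ sums to $1$ on every orbit in $\Sigma^N$.
\end{definition}

Equivalently, for every divisor $p$ of $N$, the statistic $D_c$ is
$(1/p)$-mesic on the words of least period $p$. Colors cannot alternate
around an odd cycle, so no smaller average is possible.

We use this homomesy to solve an extremal problem. The \textbf{de Bruijn
graph} $B(q,n)$ has vertex set $\Sigma^n$. Each word of length $n+1$ is an
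edge, directed from its first $n$ letters to its last $n$ letters. The
constant words carry loops. Let $\alpha(q,n)$ be the independence number when
loops and directions are ignored, and let $\alpha^*(q,n)$ be the largest size
of an independent set with no constant word.

Bryant and Fredricksen~\cite{BF} studied the binary case in terms of vertex
covers. Lichiardopol~\cite{Li} obtained upper bounds from the rotation orbits.
He proved
\begin{equation}\label{eq:lich}
\alpha(q,n)=\frac{(n-1)(q^n-q)}{2n}+1
\end{equation}
for $n=3,5,7$ and conjectured it for every odd prime $n$. Cartwright, Cueto,
and Tobis~\cite{CCT} described the extremal sets for $n=3$. Majer and
Novaga~\cite{MN} recently established further small primes, including $11$
and $13$, by computer. For $q=2$, von Br\"omssen~\cite{OEIS} conjectured from
the values with $n\le13$ that Lichiardopol's upper bounds are attained for all
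$n$, odd or even.\footnote{Our account of earlier work is from memory and has
not been rechecked against the sources. No proof below depends on it.}

Our main results prove both conjectures. We show that
\begin{align}
\alpha(q,n)&=\frac{q^n-Z_q(n)}2+1
 &&\text{for all $q\ge2$ and all odd $n\ge3$,}\label{eq:odd}\\
\alpha(2,n)&=2^{n-1}-\frac{Z_2(n+1)}4+1
 &&\text{for all even $n\ge2$.}\label{eq:even}
\end{align}
In both cases $\alpha^*=\alpha-1$. The upper bounds are essentially
Lichiardopol's, and we include their proofs. The new ingredient is the
construction of tight colorings. In~\cite{PR} a natural statistic is given and
its orbit averages are computed. Here the orbit averages are prescribed, and
the statistic has to be built.

The closest precedent is Mykkeltveit's theorem~\cite{My} that one word from
each rotation orbit suffices to meet every directed cycle of $B(q,n)$. Our
construction repeatedly merges pieces of a word while keeping track of parity.
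In this it resembles the constructions of comma-free codes of odd length by
Eastman~\cite{Ea} and Scholtz~\cite{Sc}.

We treat the following colorings, in the indicated subsections:
\begin{enumerate}
\item coloring a single letter by itself [\S\ref{ss:one}];
\item coloring by the position of the largest letter [\S\ref{ss:max}];
\item coloring by the sign of a $0$-mesic linear form [\S\ref{ss:roots}];
\item coloring by the position of the largest \emph{block}, with one version
for arbitrary alphabets and one for two letters
[\S\S\ref{ss:blocks}--\ref{ss:rot}].
\end{enumerate}
The first three are motivation. Section~\ref{sec:main} does not depend on
them.

\section{Examples of homomesic defects}

Throughout this section $N\ge3$ is odd.

\subsection{Windows of one letter}\label{ss:one}

Take $q=2$, $k=1$, and $c(a)=a$. Each of the cyclic words $001$ and $011$ has
exactly one pair of equal neighbors, so $c$ is $3$-tight. Here $N=k+2$, so a
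window misses two letters of the cyclic word. This is special to the binary
alphabet. If $q\ge3$, then two letters $a,b$ have the same color, and the
orbit of $aab$ has three defects.

\subsection{The largest letter}\label{ss:max}

Let $k=N-1$, and consider only words with distinct letters. Color a window by
the parity of the number of letters preceding its largest letter. This is the
idea behind a lower bound of Trotter and Winkler~\cite{TW}.

\begin{proposition}
The defect statistic of this coloring is $(1/N)$-mesic on the words of length
$N$ with distinct letters.
\end{proposition}

\begin{proof}
Slide the window along the periodic extension of $x$. Its largest letter is
the largest letter of $x$, except once per period, when it is the second
largest. The position of the maximum therefore jumps twice per period, by
distances adding up to $N$. Exactly one of these jumps is odd, and the defects
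are exactly the odd jumps.
\end{proof}

Over a fixed alphabet ties cannot be avoided. Section~\ref{sec:main} shows how
to resolve them.

\subsection{Roots of unity}\label{ss:roots}

For prime $N$ we can adapt Mykkeltveit's method~\cite{My} by changing its root
of unity. Put $\zeta=e^{\pi i(N-1)/N}$ and $L(x)=\sum_jx_j\zeta^j$. Then
$L(\tau x)=\zeta^{-1}L(x)$, so $L$ is a $0$-mesic linear form, as
in~\cite[\S2.4]{PR}. Its imaginary part does not involve $x_0$. Give
$x_1\cdots x_{N-1}$ the color $1$ if $\operatorname{Im}L(x)>0$, and the color
$0$ otherwise.

\begin{proposition}
If $N$ is an odd prime, this coloring is $N$-tight.
\end{proposition}

\begin{proof}
A constant word has one defect. For any other word $L(x)\ne0$, since the
minimal polynomial of $\zeta$ is $1+z+\dots+z^{N-1}$. With
$\theta=\arg L(x)$ we have
\[
(-1)^t\operatorname{Im}L(\tau^tx)=|L(x)|\sin(\theta+\pi t/N).
\]
So the numbers $\operatorname{Im}L(\tau^tx)$ alternate in sign except at one
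place per period. At that place either two consecutive terms have the same
sign, or a zero lies between terms of opposite signs. Each possibility gives
one defect.
\end{proof}

\section{Tight colorings and independent sets}\label{sec:main}

This section contains the main results. We construct $N$-tight colorings of
$\Sigma^{N-1}$ and of $\{0,1\}^{N-2}$ for every odd $N\geq3$, and deduce
\eqref{eq:odd} and \eqref{eq:even}.

\subsection{Background on de Bruijn graphs}

For a word $x$, let $x^-$ be $x$ without its last letter, and let $x^+$ be $x$
without its first letter. Thus $x\to y$ is an edge exactly when $x^+=y^-$. For
a coloring $c$ of $\Sigma^k$, put
\[
I_c=\{x\in\Sigma^{k+1}: c(x^-)=1,\ c(x^+)=0\},
\]
and let $\mu(c)$ be the number of $x\in\Sigma^{k+1}$ with $c(x^-)=c(x^+)$.
These are the monochromatic edges of $B(q,k)$, loops included. Let $\mu(q,k)$
be the minimum of $\mu(c)$, so that the maximum cut of $B(q,k)$ has
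$q^{k+1}-\mu(q,k)$ edges. The next two facts are standard.

\begin{proposition}\label{prop:cut}
Each $I_c$ is an independent set in $B(q,k+1)$ with no constant word, and
\[
\alpha^*(q,k+1)=\max_c\#I_c=\frac{q^{k+1}-\mu(q,k)}2 .
\]
\end{proposition}

\begin{proof}
A set $I$ is independent and has no constant word exactly when $x^+\ne y^-$
for all $x,y\in I$, equal or not. This holds for $I_c$. Conversely, given such
an $I$, color the words $y^-$ with $y\in I$ by $1$ and all others by $0$. Then
$I\subseteq I_c$. Finally, around any rotation orbit the color passes from $1$
to $0$ as often as from $0$ to $1$. Hence $2\#I_c+\mu(c)=q^{k+1}$.
\end{proof}

\begin{proposition}\label{prop:bound}
If $N\ge k+1$ is odd, then every coloring $c$ of $\Sigma^k$ satisfies
\[
q^{N-k-1}\mu(c)\ge Z_q(N),
\]
with equality if and only if $c$ is $N$-tight.
\end{proposition}

\begin{proof}
The left side is the sum of $D_c$ over $\Sigma^N$. Every orbit has odd size,
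and so contributes at least $1$.
\end{proof}

\subsection{Blocks and peaks}\label{ss:blocks}

To treat both colorings at once, we let a word carry a bit between each pair
of consecutive letters.

\begin{definition}
Fix a finite nonempty alphabet $\Gamma$. A \textbf{string} of \textbf{size}
$r\ge1$ is a sequence
\[
\gamma_0\,\eps_0\,\gamma_1\,\eps_1\cdots\eps_{r-2}\,\gamma_{r-1}
\]
of $r$ \textbf{sites} $\gamma_i\in\Gamma$ separated by \textbf{links}
$\eps_i\in\{0,1\}$. Substrings, prefixes, and suffixes always begin and end
with sites.
\end{definition}

Fix any total order $\prec$ on strings in which strings of smaller size come
first. A \textbf{factorization} of a string is obtained by cutting it at some
of its links, and has the form $A_1\eps_1A_2\cdots\eps_{s-1}A_s$. Each cut
link \textbf{points} toward the $\prec$-larger of the two factors next to it.
If these factors are equal, the link points left when it is $1$ and right when
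it is $0$.

A factor $A_i$ with $1<i<s$ is a \textbf{valley} if both cut links next to it
point away from it. To \textbf{merge} at this valley is to replace
$A_{i-1},A_i,A_{i+1}$ by the single factor
$A_{i-1}\eps_{i-1}A_i\eps_iA_{i+1}$.

\begin{definition}
\textbf{Blocks} are defined recursively. A single site is a block. If $A,B,C$
are blocks and $B$ is a valley of the factorization $A\eps B\eps'C$, then the
string $A\eps B\eps'C$ is a block. A factorization into blocks is
\textbf{reduced} if it has no valley.
\end{definition}

Every block has odd size. Whether a substring is a block does not depend on
what surrounds it.

\begin{lemma}\label{lem:unique}
Every string has exactly one reduced factorization. Every substring that is a
block lies within one factor of it.
\end{lemma}

\begin{proof}
Suppose a factorization has two different valleys. They are not adjacent,
because a link cannot point away from both of its neighbors. Merging at one of
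them leaves the other intact, and can only increase the size of a neighbor of
the other. So the other is still a valley. Performing the two merges in either
order removes the same four cuts.

Each merge decreases the number of factors. By induction on that number (the
usual diamond lemma argument), all maximal sequences of merges from a given
factorization have the same result. By the definition of blocks, every
factorization into blocks can be reached by merges from the factorization into
single sites. This gives existence and uniqueness.

For the last claim, start from the factorization consisting of the given block
and single sites, and merge until no valley remains.
\end{proof}

In a reduced factorization, the cut links point right until some factor is
reached, and point left after it. This factor is $\prec$-maximal among the
factors.

\begin{definition}
That factor is the \textbf{peak} of the string. The \textbf{color} $\chi(U)$
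of a string $U$ is the number of sites preceding its peak, modulo $2$.

For $u\in\Sigma^k$, let $\cs(u)$ be the color of the string whose sites are
the letters of $u$ and whose links are all $0$. Here $\Gamma=\Sigma$.

For $u\in\{0,1\}^k$, let $\cl(u)$ be the color of the string with $k+1$
identical sites whose links are the letters of $u$. Here $\#\Gamma=1$.
\end{definition}

The second encoding gains one site, which is why the binary result reaches
period $k+2$.

\begin{example}\label{eg:blocks}
When $\#\Gamma=1$ we write only the links. The only block of size $3$ is $10$.
The blocks of size $5$ are $1000$, $1010$, $1110$. Those of size $7$ are
\[
\begin{gathered}
100000,\quad100010,\quad100110,\quad101000,\quad101010,\\
101110,\quad111000,\quad111010,\quad111110 .
\end{gathered}
\]
Appending a bit to these nine words in both ways gives one word from each of
the $18$ orbits of size $7$ in $\{0,1\}^7$.
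\end{example}

A sliding window cuts blocks off at its two ends. The next lemma controls what
is left of them.

\begin{lemma}\label{lem:prefix}
Let $E$ be a block. The peak of any prefix of $E$ is the first factor of its
reduced factorization. The peak of any suffix of $E$ is the last factor of its
reduced factorization.
\end{lemma}

\begin{proof}
We show by induction on the size of $E$ that each prefix has a factorization
into blocks in which all cut links point left. Such a factorization is
reduced. The claim is clear for the prefix $E$ itself, and so for single
sites. Otherwise write $E=A\eps B\eps'C$ with blocks $A,B,C$ and valley $B$.
There are three kinds of proper prefix.

A prefix of $A$ is covered by induction.

Next consider $A\eps B'$, where $B'$ is a prefix of $B$. By induction $B'$
factors into blocks $B_1,B_2,\dots$ with all cut links pointing left. Either
$B_1=B$, or $B_1\prec B\preceq A$. In both cases the link between $A$ and
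$B_1$ points left.

Finally consider $A\eps B\eps'C'$, where $C'$ is a prefix of $C$. Factor $C'$
into blocks $C_1,C_2,\dots$ with all cut links pointing left. If the link
between $B$ and $C_1$ points left, we are done. If it points right, then
$A\eps B\eps'C_1$ is a block. Its size exceeds that of $C_1$, and hence that
of $C_2$ if $C_2$ exists. So after this merge all cut links point left.

The proof for suffixes is the same with left and right exchanged.
\end{proof}

By Lemma~\ref{lem:unique}, the peak of a prefix $P$ of $E$ is therefore the
longest prefix of $P$ that is a block. In particular,
\begin{equation}\label{eq:mono}
\text{lengthening a prefix of $E$ weakly increases its peak under $\prec$,}
\end{equation}
and the same is true of suffixes.

\subsection{Rotation of periodic strings}\label{ss:rot}

Let $X$ be a doubly infinite string, with sites indexed by $\mathbf Z$. A
period of $X$ is a positive shift that preserves both its sites and its links.

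\begin{lemma}\label{lem:cycle}
If the least period $p$ of $X$ is odd, then
$X=\cdots E\eps E\eps E\cdots$ for some block $E$ of size $p$ and some bit
$\eps$.
\end{lemma}

\begin{proof}
Arrange one period around a circle, cut it into single sites, and merge at
valleys as long as there are at least three factors and one of them is a
valley. The number $s$ of factors stays odd.

Suppose the process stops with $s\ge3$. If cut links of both directions
occurred around the circle, there would be a valley. So they all point the
same way. The factors are then weakly monotone all the way around the circle,
and so are all equal. Between equal factors the direction of a link determines
its bit, so the cut links are all equal too. Thus $p/s$ is a period, a
contradiction. Hence $s=1$.
\end{proof}

\begin{theorem}\label{thm:hom}
Suppose that the least period $p$ of $X$ is odd, and let $r\ge\max(1,p-1)$.
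Let $W_t$ be the substring of $X$ on the sites $t,\dots,t+r-1$. Then
$\chi(W_t)=\chi(W_{t+1})$ for exactly one residue $t$ modulo $p$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:cycle}, and number the sites so that the copy $E_i$ of
$E$ occupies $ip,\dots,ip+p-1$. A substring of $E_i$ containing neither end
has size at most $p-2$. So each nonempty piece $W_t\cap E_i$ is a prefix or a
suffix of $E_i$, possibly all of it. Let $H_i(t)$ be the peak of this piece.
If the piece is empty, let $H_i(t)$ be a symbol smaller than every string.

We first locate the peak of $W_t$. Concatenate the reduced factorizations of
the pieces. If there are at least two pieces, then the first is a suffix, the
last is a prefix, and the others equal $E$. By Lemma~\ref{lem:prefix}, the
peaks of the pieces are consecutive factors. All cut links before them point
right, and all cut links after them point left.

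The links between these peaks all carry the bit $\eps$. With two pieces there
is only one such link, and neither direction creates a valley. With more
pieces, each peak equals $E$, except that the first and last may be shorter. A
link next to a shorter peak points inward, and the links between copies of $E$
all point the same way. Again there is no valley.

So in all cases this is the reduced factorization of $W_t$. Its peak is
$H_{j(t)}(t)$, where $j(t)$ is the index $i$ that maximizes $H_i(t)$. Ties go
to the least index if $\eps=1$, and to the greatest if $\eps=0$.

Next we show that $j(t+1)\ge j(t)$. Suppose instead that $i=j(t+1)$ is less
than $j=j(t)$. The tie rule does not depend on $t$, so either
$H_i(t+1)\succ H_i(t)$ or $H_j(t+1)\prec H_j(t)$. In the first case
\eqref{eq:mono} shows that $E_i$ contains the new site $t+r$. Then $E_j$
misses $W_t$, contrary to $j=j(t)$. In the second case $E_j$ contains the
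discarded site $t$. Then $E_i$ misses $W_{t+1}$, contrary to $i=j(t+1)$.

Thus $j(t)$ is weakly increasing. Since $j(t+p)=j(t)+1$, it increases exactly
once per period, and then by $1$.

Finally, the peak of $W_t$ is a prefix or suffix of $E_{j(t)}$, and both have
odd size. So the peak starts an even number of sites after site $j(t)p$. As
$p$ is odd,
\[
\chi(W_t)\equiv j(t)-t\pmod2 .
\]
Hence consecutive colors agree exactly when $j(t)$ increases.
\end{proof}

\begin{corollary}\label{cor:tight}
Let $N$ be odd. The coloring $\cs$ of $\Sigma^k$ is $N$-tight if $N\le k+1$.
The coloring $\cl$ of $\{0,1\}^k$ is $N$-tight if $N\le k+2$.
\end{corollary}

\begin{proof}
Encode the periodic extension of a word of length $N$ as a string. Its least
period $p$ is unchanged, and divides $N$. Apply Theorem~\ref{thm:hom} with
$r=k$ in the first case and $r=k+1$ in the second.
\end{proof}

\begin{example}
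Take $x=1001100$, so that $E=100110$ and $\eps=0$. Here are the seven windows
of length $5$, with their peaks in brackets and their colors under $\cl$
beneath them:
\[
\begin{array}{ccccccc}
{[10]}011&001[10]&01[10]0&1[10]01&100[10]&00[10]0&0[10]01\\
0&1&0&1&1&0&1
\end{array}
\]
The fifth window consists of two equal blocks joined by the link $0$, so the
right one is its peak. The only defect lies between the fourth and fifth
windows.
\end{example}

\subsection{Independent sets in de Bruijn graphs}

\subsubsection{Cuts, and sets without constant words}

\begin{theorem}\label{thm:star}
For even $k\geq2$ and all $q\ge2$ we have $\mu(q,k)=Z_q(k+1)$. For odd $k$ we
have $\mu(2,k)=Z_2(k+2)/2$. Consequently
\begin{align*}
\alpha^*(q,n)&=\frac{q^n-Z_q(n)}2&&\text{for odd $n\ge3$,}\\
\alpha^*(2,n)&=2^{n-1}-\frac{Z_2(n+1)}4&&\text{for even $n\ge2$.}
\end{align*}
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:tight}, equality holds in Proposition~\ref{prop:bound}
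for $\cs$ with $N=k+1$, and for $\cl$ with $N=k+2$. Now apply
Proposition~\ref{prop:cut}.
\end{proof}

It remains to show that allowing constant words gains exactly one vertex.

\subsubsection{Words of odd length}

\begin{theorem}\label{thm:odd}
For all $q\ge2$ and odd $n\ge3$, we have $\alpha(q,n)=\alpha^*(q,n)+1$.
\end{theorem}

\begin{proof}
Let $k=n-1$ and $c=\cs$, so that $\#I_c=\alpha^*(q,n)$. Let $a$ be the
$\prec$-least letter. For any letter $b$, all cut links point right when
$a^{k-1}b$ is cut into single sites. So $c(a^{k-1}b)=1$. Every neighbor $x$ of
$a^n$ is of the form $a^kb$ or $ba^k$. Thus $c(x^+)=1$, and $x\notin I_c$.
Hence $I_c\cup\{a^n\}$ is independent.

For the upper bound, let $I$ be independent and write $n=2m+1$. An orbit of
size $p>1$ is an odd cycle, and contains at most $(p-1)/2$ members of $I$.
Call it \emph{deficient} if it contains fewer. The numbers $(p-1)/2$ add up to
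$\alpha^*(q,n)$.

We claim that if $a^n,b^n\in I$ with $a\ne b$, then some orbit using exactly
the letters $a$ and $b$ is deficient. Suppose not, and put
\[
u_i=a^{n-2i}(ba)^i,\qquad u_i'=(ab)^ia^{n-2i}\qquad(0\le i\le m).
\]
We show by induction that $u_i,u_i'\in I$. This holds for $i=0$. If it holds
for some $i<m$, then $I$ omits the respective neighbors
\[
y=a^{n-2i-1}(ba)^ib,\qquad y'=b(ab)^ia^{n-2i-1}=\tau^{n-2i-1}y
\]
of $u_i$ and $u_i'$. The cyclic word $y$ has exactly one run of $a$'s of
length at least $2$, so its orbit has size $n$.

Deleting $y$ and $y'$ from this cycle leaves paths with $n-2i-2$ and $2i$
vertices. These contain at most $m-i$ and $i$ members of $I$, and both bounds
must be attained. The first path has an odd number of vertices, so $I$
contains both of its ends. They are $\tau y=u_{i+1}$ and
$\tau^{-1}y'=u_{i+1}'$. This completes the induction.

Thus $a(ba)^m\in I$, and by symmetry $b(ab)^m\in I$. These two words are
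adjacent, which proves the claim. So if $I$ contains $s$ constant words, then
\[
\#I\le\alpha^*(q,n)+s-\binom s2\le\alpha^*(q,n)+1.\qedhere
\]
\end{proof}

This proves \eqref{eq:odd}. For prime $n$ we have $Z_q(n)=q+(q^n-q)/n$, which
gives Lichiardopol's formula \eqref{eq:lich}.

\subsubsection{Binary words of even length}

\begin{theorem}\label{thm:even}
For even $n\ge2$, we have $\alpha(2,n)=\alpha^*(2,n)+1$.
\end{theorem}

\begin{proof}
Let $I$ be independent in $B(2,n)$, and let $J$ consist of the nonconstant
words $xa$ with $x\in I$ and $a\in\{0,1\}$. An edge $xa\to x'a'$ within $J$
would give an edge $x\to x'$. Then $x=x'$, which forces $xa$ to be constant.
So $J$ is independent, and Theorem~\ref{thm:star} gives
\[
2\#I-2\le\#J\le\alpha^*(2,n+1)=2\alpha^*(2,n).
\]

For the lower bound, let $k=n-1$ and $c=\cl$. We need three facts about words
of length $k$.
\begin{enumerate}
\item[(a)] The word $0^i1^{k-i}$ has color $i\bmod 2$.
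\item[(b)] If $10$ occurs exactly once, at the start, the color is $0$.
\item[(c)] If $10$ occurs exactly once, at the end, the color is $1$.
\end{enumerate}
In (a), the factorization into single sites is already reduced. For (b) and
(c), note that $10$ is a block, and that by induction every block of size
greater than $1$ contains $10$. So the reduced factorization has exactly one
such block. It contains the occurrence of $10$, and it is the peak. In (c) the
peak consists of the last sites of the string, an odd number out of the even
total $k+1$.

Put $v_i=0^i1^{n-i}$ for $0\le i\le n$. By (a), $v_i\in I_c$ exactly when $i$
is odd. We claim that for even $i$, the only neighbors of $v_i$ in $I_c$ are
among $v_{i-1}$ and $v_{i+1}$.

For even $i$ with $0<i<n$, the other neighbors are $x=0^{i-1}1^{n-i}0$ and
$y=10^i1^{k-i}$. We have $c(x^+)=1$ by (c) and $c(y^-)=0$ by (b), so neither
lies in $I_c$. The other neighbor of $v_0$ is $1^k0$, which is excluded since
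$c(1^k)=0$. The other neighbor of $v_n$ is $10^k$, which is excluded since
$c(0^k)=1$. This proves the claim.

The $v_i$ with $i$ even are pairwise nonadjacent, because the numbers of ones
in adjacent words differ by at most $1$. Remove from $I_c$ the $n/2$ words
$v_i$ with $i$ odd, and insert the $n/2+1$ words $v_i$ with $i$ even. The
result is an independent set of size $\alpha^*(2,n)+1$.
\end{proof}

This proves \eqref{eq:even}. With \eqref{eq:odd}, it proves von Br\"omssen's
conjecture. The values of $\alpha(2,n)$ for $2\le n\le17$ are
\[
\begin{gathered}
2,\ 3,\ 7,\ 13,\ 28,\ 55,\ 114,\ 227,\ 466,\ 931,\\
1891,\ 3781,\ 7645,\ 15289,\ 30841,\ 61681 .
\end{gathered}
\]

\section{Summary}

We have determined $\alpha(q,n)$ whenever $q=2$ or $n$ is odd. We now record
what the homomesy gives in the remaining cases, translate it into the language
of sampling, and list the questions that we have not answered.

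\subsection{Even length and larger alphabets}

A statement about every orbit applies to every rotation-invariant probability
distribution. Let $n$ be even, let $N=n+1$, and let $c=\cl$ on
$\{0,1\}^{n-1}$. By Corollary~\ref{cor:tight}, an orbit of size $p$ in
$\{0,1\}^N$ has exactly $(p-1)/2$ members whose first $n$ letters lie in
$I_c$. So if $x\in\{0,1\}^N$ has independent, identically distributed letters,
and $p$ is its least period, then
\begin{equation}\label{eq:iid}
\Pr(x_0\cdots x_{n-1}\in I_c)=\mathbf E\,\frac{p-1}{2p}
\ge\frac12-\frac1{2N}-\frac12\Pr(p<N).
\end{equation}

\begin{corollary}
For all $q\ge2$ and even $n\ge2$,
\[
0\le\left(\frac12-\frac1{2n+2}\right)-\frac{\alpha^*(q,n)}{q^n}
\le\frac32\left(\frac23\right)^{2(n+1)/3}.
\]
\end{corollary}

\begin{proof}
The first inequality follows from Propositions~\ref{prop:cut} and
\ref{prop:bound}, since $Z_q(N)\ge q^N/N$. For the second, color a word by
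reducing its letters modulo $2$ and applying $\cl$. For a uniformly random
letter, each residue has probability at most $2/3$. A proper divisor of $N$ is
at most $N/3$, so
\[
\Pr(p<N)\le\sum_{1\le d\le N/3}(2/3)^{N-d}\le3\,(2/3)^{2N/3}.
\]
Now use \eqref{eq:iid}.
\end{proof}

The same reasoning applies to a continuous alphabet. Let $U_0,U_1,\dots$ be
independent and uniform on $[0,1]$, and let
\[
\lambda_k=\sup_c\ \Pr\bigl(c(U_0,\dots,U_{k-1})=1,\ c(U_1,\dots,U_k)=0\bigr),
\]
where $c:[0,1]^k\to\{0,1\}$ is measurable. These constants were introduced in
a Ramsey-theoretic form by Trotter and Winkler~\cite{TW}; see also~\cite{MN}.
For odd $k$ their bounds are
\[
\frac12-\frac1{2k+2}\le\lambda_k\le\frac12-\frac1{2k+4},
\]
with a gap of order $k^{-2}$. The upper bound is in fact exponentially close
to the truth.

\begin{corollary}
For odd $k$,
\[
\frac12-\frac1{2k+4}-2^{-(2k+7)/3}\le\lambda_k\le\frac12-\frac1{2k+4}.
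\]
\end{corollary}

\begin{proof}
Put $N=k+2$. Around a cyclic word of length $N$, the color passes from $1$ to
$0$ at most $(N-1)/2$ times. Averaging gives the upper bound. Rounding each
$U_i$ to a fair bit gives
\[
\lambda_k\ge\frac{\alpha^*(2,k+1)}{2^{k+1}}=\frac12-\frac{Z_2(N)}{2^{N+1}},
\]
and $Z_2(N)\le2^N/N+2^{N/3}$ because $N$ is odd.
\end{proof}

\subsection{Sampling schemes}

In sequence analysis, a local sampling scheme inspects $w$ consecutive
subwords of length $k$ in a long word and selects one of them. For $w=2$, a
scheme is a coloring $c$ of $\Sigma^{k+1}$: the window at position $t$ selects
position $t+c(x_t\cdots x_{t+k})$. The selected position never moves backward.
The \emph{density} is the probability that two consecutive windows of a
uniformly random word select different positions. It equals
$1-\#I_c/q^{k+2}$, so Theorem~\ref{thm:star} has the following consequence.

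\begin{corollary}
Suppose that $k$ is odd and $N=k+2$, or that $q=2$, $k$ is even, and $N=k+3$.
Then the least density of a sampling scheme with $w=2$ is
\[
\frac12+\frac{Z_q(N)}{2q^N}.
\]
\end{corollary}

Kille, Groot Koerkamp, McAdams, Liu, and Treangen~\cite{KG} used rotation
orbits to prove a lower bound, for every $w$, on the density of schemes that
never move backward. They conjectured that it is attained whenever
$k\equiv1\pmod w$. The case of odd $k$ above proves their conjecture for
$w=2$.

\subsection{Open directions}

We have not found $\alpha(q,n)$ exactly when $q\ge3$ and $n$ is even. The
orbit bound can fail there. For example, Propositions~\ref{prop:cut} and
\ref{prop:bound} give $\alpha^*(4,2)\le5$, while the true value is $4$. Our
construction uses the binary alphabet in Lemma~\ref{lem:cycle}, where the
direction of a link between equal factors has to determine its letter. Is the
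orbit bound attained for each fixed $q$ once $n$ is large?

We have also not settled the conjecture of~\cite{KG} for $w\ge3$. With two
colors, the two neighbors of a valley start at positions of the same parity,
and this is what makes merging work. A version for residues modulo $w$ would
need a replacement for that step.

\begin{thebibliography}{99}

\bibitem{BF} R.~D. Bryant and H.~Fredricksen, Covering the de Bruijn graph,
\emph{Discrete Math.} 89 (1991).

\bibitem{CCT} D.~A. Cartwright, M.~A. Cueto, and E.~A. Tobis, The maximum
independent sets of de Bruijn graphs of diameter 3, \emph{Electron. J.
Combin.} 18 (2011).

\bibitem{Ea} W.~L. Eastman, On the construction of comma-free codes,
\emph{IEEE Trans. Inform. Theory} 11 (1965).

\bibitem{KG} B.~Kille, R.~Groot Koerkamp, D.~McAdams, A.~Liu, and T.~J.
Treangen, A near-tight lower bound on the density of forward sampling schemes,
\emph{Bioinformatics} 41 (2025).

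\bibitem{Li} N.~Lichiardopol, Independence number of de Bruijn graphs,
\emph{Discrete Math.} 306 (2006).

\bibitem{MN} P.~Majer and M.~Novaga, On the independence number of de Bruijn
graphs, arXiv preprint (2026).

\bibitem{My} J.~Mykkeltveit, A proof of Golomb's conjecture for the de Bruijn
graph, \emph{J. Combin. Theory Ser. B} 13 (1972).

\bibitem{PR} J.~Propp and T.~Roby, Homomesy in products of two chains,
\emph{Electron. J. Combin.} 22 (2015); arXiv:1310.5201.

\bibitem{Sc} R.~A. Scholtz, Maximal and variable word-length comma-free codes,
\emph{IEEE Trans. Inform. Theory} 15 (1969).

\bibitem{TW} W.~T. Trotter and P.~Winkler, Ramsey theory and sequences of
random variables, \emph{Combin. Probab. Comput.} 7 (1998).

\bibitem{OEIS} P.~von Br\"omssen, comment on sequence A006946, \emph{The
On-Line Encyclopedia of Integer Sequences} (2020).

\end{thebibliography}
\end{document}
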